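\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Splitting vector bundles in rigid analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Murthy's splitting theorem to rigid geometry. On a $d$-dimensional
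affinoid space over an algebraically closed nonarchimedean field, a vector
bundle of rank $d$ has a nowhere vanishing section if and only if its Euler
class in $K_0$ is zero. The characteristic and the singularities are arbitrary.
Over $\mathbf{C}_p$ we show that this class always vanishes when $d\geq2$.
The main step is an affinoid version of Roitman's theorem on torsion zero-cycles.

\tableofcontents{}
\end{abstract}

\section{Introduction}

Let $A$ be a Noetherian ring of dimension $d$. Serre proved that every
projective $A$-module of rank $>d$ has a free summand of rank one. For a module
$P$ of rank exactly $d$, such a summand forces the vanishing of the Euler class
\[
e(P)=\sum_{i=0}^{d}(-1)^{i}[\wedge^{i}P^{\vee}]\in K_{0}(A).
\]
The converse fails for general rings, as the tangent bundle of the real
two-sphere shows. Over an algebraically closed field it is true.

\begin{thm}[Murthy \cite{Mur}, Krishna \cite{Kr}]\label{classical}
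Let $A$ be a finitely generated algebra of dimension $d\geq1$ over an
algebraically closed field. A projective $A$-module $P$ of rank $d$ has a free
summand of rank one if and only if $e(P)=0$.
\end{thm}

Murthy deduced this from the absence of torsion in the group of zero-cycles.
That property goes back to Roitman \cite{Roi} and Milne \cite{Mil} for smooth
varieties, and the last singular cases in positive characteristic were
settled by Krishna.

In this paper we ask the same question about affinoid algebras. Vector bundles
on closed polydisks are trivial, by work of L\"utkebohmert \cite{Lut}, but we
know of no earlier improvement of Serre's bound for general affinoids. One
cannot imitate the classical proofs of Roitman's theorem, since they take place
on a projective compactification. Nevertheless the answer turns out to be the
same. Throughout, $C$ is a complete algebraically closed nonarchimedean field of
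any characteristic.

\begin{thm}\label{splitting}
Let $X=\Sp A$ be an affinoid rigid space of dimension $d\geq1$ over $C$. A
vector bundle $P$ of rank $d$ on $X$ has a nowhere vanishing section if and only
if $e(P)=0$ in $K_{0}(A)$.
\end{thm}

For \emph{smooth} $X$ one could deduce this from Theorem \ref{classical} using
Elkik's approximation theorems \cite{Elk}. Singular affinoids need not be
algebraizable, and they are the real content of the statement.

Over the $p$-adic complex numbers, much more is true.

\begin{thm}\label{padic}
Let $X$ be an affinoid rigid space of dimension $d\geq2$ over $\mathbf{C}_p$.
Then every vector bundle of rank $d$ on $X$ has a nowhere vanishing section.
\end{thm}

This is false for affine varieties over $\mathbf{C}_p\simeq\mathbf{C}$, by
Mumford's theorem \cite{Mum}. It is also false for affinoids when the residue
field is $\mathbf{C}$; see \S\ref{secpadic}. In this respect $p$-adic affinoids
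resemble affine varieties over $\overline{\mathbf{F}}_p$, cf.\ \cite{MMR}.

Both results rest on a theorem about zero-cycles, for which we need some
notation.

\begin{defn}
Let $X=\Sp A$ be a reduced affinoid of dimension $d$, and let $X^{\circ}$ be
the set of points at which $X$ is smooth of dimension $d$. An ideal
$J\subset A$ is \emph{good} if it is the radical ideal of a finite, possibly
empty, subset of $X^{\circ}$. We write $F^{d}(X)\subset K_{0}(A)$ for the
subgroup generated by the classes $[A/J]$ with $J$ good.
\end{defn}

\begin{thm}\label{roitman}
Let $X=\Sp A$ be a reduced affinoid of dimension $d\geq2$ over $C$.

\emph{i.} A good ideal $J$ is generated by $d$ elements if and only if
$[A/J]=0$.

\emph{ii.} The group $F^{d}(X)$ is divisible. It is torsion-free, except
possibly for $p$-power torsion when $C$ has characteristic $p$ and $X$ is a
singular surface.
\end{thm}

The exception in ii.\ is a case we do not settle. It has no effect on Theorems
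\ref{splitting} and \ref{padic}.

Here is an outline of the proof. For surfaces, we follow Bloch's idea
\cite{Blo} of controlling torsion cycles by \'etale cohomology in degree three.
On an affinoid surface this cohomology is zero, by the rigid analytic Artin
vanishing theorem of Hansen \cite{Han}, Bhatt--Mathew \cite{BM} and
Gabber--Zavyalov \cite{GZ}. For $p$-torsion in characteristic $p$ we prove a
substitute by hand, namely the surjectivity of $1-\kappa$ for the Cartier
operator $\kappa$. The outcome is the following.

\begin{thm}\label{surface}
Let $B$ be a $C$-affinoid algebra of dimension $\leq2$, and let $\ell$ be a
prime. If $\ell=\mathrm{char}\,C$, assume that $B$ is smooth of pure dimension
two. Then $\det:K_{0}(B)\to\Pic(B)$ is injective on $\ell$-torsion.
\end{thm}

In higher dimensions we use the projective module techniques of Suslin
\cite{Sus1}, Mohan Kumar \cite{MK} and Murthy \cite{Mur}, which become available
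once one has a Bertini theorem. They show that a torsion zero-cycle has a
curvilinear thickening which is a complete intersection, and this places the
relation on a surface. The surface is usually singular, which is a serious
problem in characteristic $p$. We get around it by changing the cycle within
its class until one of the equations is identically $1$ along the singular
locus of $X$.

For smooth affine varieties in characteristic zero, Asok, Bachmann and Hopkins
\cite{ABH} have recently obtained a splitting criterion in rank $d-1$. We say
nothing here about that rank. We do expect that the exception above is an
artifact of the proof.

\begin{conjecture}
Theorem \ref{surface} holds without the smoothness assumption.
\end{conjecture}

\subsubsection*{Remarks on terminology and conventions.}

The valuation on $C$ is nontrivial. Points of $X=\Sp A$ are maximal ideals, so
they all have residue field $C$. We freely use that affinoid algebras are
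Noetherian, Jacobson and excellent, and that all maximal ideals of an affinoid
domain have the same height. Projective modules are finitely generated and of
constant rank, and we identify them with vector bundles. An element is
\emph{unimodular} if it vanishes nowhere. A finite module of finite projective
dimension has a class in $K_{0}$; this applies to any module of finite length
supported at smooth points.

\section{Preliminaries}

\subsection{A Bertini theorem}

By a \emph{stratum} in an affinoid we mean a Zariski-locally closed subspace
which is smooth and equidimensional. Every Zariski-closed subset is a finite
union of strata. The following replaces Swan's Bertini theorem for affine
varieties.

\begin{lem}\label{bertini}
Let $X=\Sp A$ be an affinoid over $C$, with finitely many strata
$Y_{i}\subset X$. Let $P$ be a projective $A$-module of rank $r$, let $s\in P$,
and let $\fa\subset A$ be an ideal. Then there is some $t\in\fa P$ such that,
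for each $i$, the zero scheme of $s+t$ on $Y_{i}\smallsetminus V(\fa)$ is empty
or smooth of pure dimension $\dim Y_{i}-r$.
\end{lem}

\begin{proof}
Embed $X$ in a closed polydisk with coordinates $x_{1},\dots,x_{n}$. Let
$t_{1},\dots,t_{N}$ be the products of $1,x_{1},\dots,x_{n}$ with a finite set
of generators of $\fa P$. These span the $C$-vector space $P/\fm_{y}^{2}P$ for
every $y\notin V(\fa)$. For $v$ in the closed polydisk $\mathbf{B}^{N}$, put
$s_{v}=s+\sum v_{j}t_{j}$.

Let $Y=Y_{i}\smallsetminus V(\fa)$, of dimension $e$. Let
$\Sigma\subset Y\times\mathbf{B}^{N}$ be the Zariski-closed set of pairs $(y,v)$
such that $s_{v}(y)=0$ and $ds_{v}:T_{y}Y\to P/\fm_{y}P$ is not surjective. The
fiber of $\Sigma$ over $y$ has codimension at least $r+\max(e-r+1,0)\geq e+1$.
Hence $\dim\Sigma<N$, and the Zariski closure $\overline{\Sigma}$ of $\Sigma$ in
$X\times\mathbf{B}^{N}$ is an affinoid of dimension $<N$.

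By Noether normalization and \cite[\S6.3.4--6.3.5]{BGR}, the canonical
reduction of $\overline{\Sigma}$ is a scheme of finite type and dimension $<N$
over the residue field. Its image in the reduction $\mathbf{A}^{N}$ of
$\mathbf{B}^{N}$ is therefore not dense. Any $v$ whose reduction avoids these
finitely many images will do.
\end{proof}

Suppose in particular that $X$ is reduced of dimension $d=r$. We can then
arrange that, away from $V(\fa)$, the zero scheme of $s+t$ is a reduced finite
subset of $X^{\circ}$ which avoids any given Zariski-closed subset of dimension
$<d$.

\begin{cor}\label{moving}
Let $X=\Sp A$ be reduced of dimension $d\geq1$. Every element of $F^{d}(X)$ has
the form $[A/J]$ for a good ideal $J$.
\end{cor}

\begin{proof}
Let $J$ be good, and let $S\subset X$ be a finite set disjoint from $V(J)$, with
ideal $I_{S}$. Choose $s\in A^{d}$ whose entries lie in $J$, generate $J/J^{2}$,
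and have no common zero on $S$. Lemma \ref{bertini} with $\fa=J^{2}I_{S}$ gives
a good ideal $J'$, comaximal with $JI_{S}$, such that $J\cap J'$ has $d$
generators. The Koszul complex then gives $[A/J']=-[A/J]$. Applying this once or
twice, we can represent both $-[A/J]$ and $[A/J]$ by good ideals avoiding any
prescribed finite set. Sums are then represented by intersections.
\end{proof}

\subsection{Cancellation and subtraction}

We first check that Suslin's cancellation theorem \cite{Sus1} holds for
affinoids. Given Lemma \ref{bertini}, the idea of the proof is Suslin's. We need
two general facts.

The first is Bass's theorem \cite[\S IV.3]{Bass}. Let $R$ be Noetherian and let
$P$ be projective of rank $>\dim R$. Then the transvections
$(p,a)\mapsto(p+aq,a)$ and $(p,a)\mapsto(p,a+\varphi(p))$, with $q\in P$ and
$\varphi\in P^{\vee}$, generate a group which acts transitively on the
unimodular elements of $P\oplus R$. The second is Suslin's theorem \cite{Sus2}
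that over any commutative ring, a unimodular vector of the form
$(a_{1},\dots,a_{d},b^{d!})$ is the last column of a matrix in
$\mathrm{SL}_{d+1}$.

\begin{prop}\label{cancel}
Let $A$ be a $C$-affinoid algebra, and let $P$ be a projective $A$-module of
rank $\geq\dim A$. Then $\mathrm{Aut}(P\oplus A)$ acts transitively on
unimodular elements, and any projective module with the same class as $P$ in
$K_{0}(A)$ is isomorphic to $P$.
\end{prop}

\begin{proof}
The second claim follows from the first by cancelling one free summand at a
time. Transitivity for $P\oplus A$ says exactly that
$P'\oplus A\simeq P\oplus A$ implies $P'\simeq P$, and this can be checked
modulo nilpotents. By Bass's theorem we can thus assume that $A$ is reduced and
that $P$ has rank $d=\dim A\geq1$. Choose a nonzerodivisor $s$ and a submodule
$F\simeq A^{d}$ with $sP\subset F\subset P$.

Let $(p,a)$ be unimodular. Since $\dim A/s^{2}<d$ and transvections lift, we can
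assume that $a\equiv1\bmod s^{2}$. Replacing $p$ by $p-ap$, we can also assume
that $p=sq$ with $q\in F$. The vector $(q,a)\in A^{d+1}$ is unimodular, because
$s$ is invertible along $V(a)$. By Lemma \ref{bertini} with $\fa=(a)$, after
another transvection the ideal $J=(q_{1},\dots,q_{d})$ is good and comaximal
with $s$.

Now $A/J$ is a product of copies of $C$, so we can find $b\equiv1\bmod s^{2}$
with $b^{d!}\equiv a\bmod J$. Then $a-b^{d!}\in s^{2}J$. The $i$th coordinate of
$sx\in F$ is a linear form in $x\in P$, and its value at $p$ is $s^{2}q_{i}$. So
a further transvection takes $(p,a)$ to $(sq,b^{d!})$.

Let $R=C\oplus sA$ be the $C$-algebra obtained from the ideal $sA$ by adjoining
a unit. We regard $(sq,b)$ as a vector over $R$. It is unimodular there: if
$\sum c_{i}sq_{i}+cb=1$ in $A$, then
\[
\sum(1-b)c_{i}\cdot sq_{i}+\bigl(1+(1-b)c\bigr)\cdot b=1
\]
in $R$. Hence $(sq,b^{d!})$ is the last column of some
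$M\in\mathrm{SL}_{d+1}(R)$. The image $M_{0}$ of $M$ in $\mathrm{SL}_{d+1}(C)$
fixes the last basis vector. Replacing $M$ by $MM_{0}^{-1}$, we can therefore
assume that $M=1+sM_{1}$ with $M_{1}$ a matrix over $A$. The formula
$x\mapsto x+M_{1}(sx)$ extends $M$ from $F\oplus A$ to $P\oplus A$, and $M^{-1}$
extends in the same way. This automorphism takes $(0,1)$ to $(sq,b^{d!})$.
\end{proof}

We also need two results which are valid for all Noetherian rings. The first
refines a construction of Boraty\'nski.

\begin{thm}[Murthy, Theorem 2.2 in \cite{Mur}]\label{boratynski}
Let $R$ be Noetherian, and let $I\subset R$ be a local complete intersection
ideal of height $d$ such that $I/I^{2}$ is free over $R/I$ on the classes of
$g_{1},\dots,g_{d}$. Then the ideal $(g_{1},\dots,g_{d-1})+I^{(d-1)!}$ is a
quotient of a projective module $Q$ of rank $d$ with $[Q]=[R^{d}]-[R/I]$ in
$K_{0}(R)$.
\end{thm}

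\begin{thm}[Bhatwadekar--Sridharan, Theorem 3.3 in \cite{BS}]\label{bs}
Let $R$ be Noetherian of dimension $d\geq2$, let $P$ be projective of rank $d$,
and put $F=\det P\oplus R^{d-1}$, so that $\det F=\det P$. Let $J$ and $J'$ be
comaximal ideals of height $d$, where $J=R$ is also allowed. Suppose given
surjections $\alpha:P\to J\cap J'$ and $\beta:F\to J'$, and an isomorphism
$\delta:P/J'P\to F/J'F$ of determinant $1$ which is compatible with the induced
maps to $J'/J'^{2}$. Then $J$ is a quotient of $P$.
\end{thm}

As in the affine case \cite{MK}, the condition on determinants can be dropped
over $C$.

\begin{prop}\label{subtract}
Let $A$ be a reduced $C$-affinoid algebra of dimension $d\geq2$, let $P$ be
projective of rank $d$, and let $J,J'$ be comaximal good ideals. If $J\cap J'$
is a quotient of $P$ and $J'$ is a quotient of $F=\det P\oplus A^{d-1}$, then
$J$ is a quotient of $P$.
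\end{prop}

\begin{proof}
We can assume that $J'\neq A$. The given surjections $\alpha$ and $\beta$
identify both $P/J'P$ and $F/J'F$ with $J'/J'^{2}$, so they determine an
isomorphism $\delta$. By Theorem \ref{bs}, it is enough to show that by changing
$\beta$ we can multiply $\det\delta$ by any unit of $A/J'$.

Let $v\in A$ be a unit modulo $J'$. Then $(v,\beta):A\oplus F\to A$ is
surjective. By Proposition \ref{cancel} for $F^{\vee}$, it is the first row of
an automorphism $M$ of $A\oplus F$. Rescaling a free summand of $F$, we can
assume that $\det M=1$. Write
\[
M^{-1}=\begin{pmatrix}v'&\beta'\\ *&M'\end{pmatrix}.
\]
Modulo any ideal, $M$ is block lower triangular if and only if $M^{-1}$ is.
Hence $\beta'$ has image $J'$, and $\det M'\equiv v\bmod J'$. From $MM^{-1}=1$
we get $v\beta'=-\beta M'$. Thus $\beta$ and $\beta'$ differ modulo $J'^{2}$ by
an automorphism of $F/J'F$ of determinant $(-1)^{d}v^{1-d}$. Since $d\geq2$ and
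$A/J'$ is a product of copies of $C$, every unit has this form.
\end{proof}

\section{Vanishing and splitting theorems}

\subsection{Surfaces}

In this section we prove Theorem \ref{surface}. Away from the characteristic,
the geometric input is the following form of Artin vanishing.

\begin{thm}[Hansen, Bhatt--Mathew, Gabber--Zavyalov]\label{artin}
Let $A$ be a $C$-affinoid algebra, and let $\ell\neq\mathrm{char}\,C$ be a
prime. Then $H^{i}_{\et}(\Spec A,\mathcal{F})=0$ for every $\ell$-torsion sheaf
$\mathcal{F}$ and every $i>\dim A$.
\end{thm}

Hansen \cite{Han} proved this in characteristic zero, for $\ell$ prime to the
residue characteristic and for data defined over a discretely valued field.
Bhatt and Mathew \cite[\S7]{BM} treated all $\ell$ prime to the residue
characteristic, and the general case is in \cite{GZ}. We do need the residue
characteristic for Theorem \ref{padic}.

The next corollary is presumably known. We derive it by combining Theorem
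\ref{artin} with Gabber's local bound, as is done for nearby cycles in
\cite{Han}.

\begin{cor}\label{cd}
The fraction field of a $C$-affinoid domain $A$ has $\ell$-cohomological
dimension $\leq\dim A$ for every prime $\ell\neq\mathrm{char}\,C$.
\end{cor}

\begin{proof}
Put $d=\dim A$, and let $j:\eta\to\Spec A$ be the generic point. A finite
extension of $\mathrm{Frac}\,A$ is again the fraction field of a $d$-dimensional
affinoid domain. So it suffices to show that $H^{d+1}_{\et}(\eta,\Z/\ell)=0$.

Let $R$ be the strict Henselization of $A$ at a prime $\mathfrak{p}$. The stalk
of $R^{q}j_{*}\Z/\ell$ at $\mathfrak{p}$ is the colimit of the groups
$H^{q}_{\et}(\Spec R[1/f],\Z/\ell)$ over nonzero $f\in A$. Since $R$ is
excellent, these vanish for $q>\dim R$ by Gabber's affine Lefschetz theorem
\cite[Corollaire XV.1.2.4]{ILO}. Thus $R^{q}j_{*}\Z/\ell$ is a filtered colimit
of sheaves supported on closed subsets of dimension $\leq d-q$. By Theorem
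\ref{artin} it has no cohomology in degrees $>d-q$, and we conclude by the
Leray spectral sequence.
\end{proof}

At the characteristic, we use the following lemma instead.

\begin{lem}\label{cartier}
Suppose that $\mathrm{char}\,C=p$. Let $M$ be a finite module over a
$C$-affinoid algebra, and let $\kappa:M\to M$ be a surjective additive map with
$\kappa(a^{p}m)=a\kappa(m)$. Then $1-\kappa$ is surjective.
\end{lem}

\begin{proof}
We can assume that the algebra is $T=C\langle x_{1},\dots,x_{n}\rangle$. Choose
a surjection $\pi:T^{r}\to M$, and give $T^{r}$ the Gauss norm and its standard
basis $e_{i}$. Since $C$ is perfect, each $y\in T^{r}$ can be written uniquely
as $\sum y_{i,\alpha}^{p}x^{\alpha}e_{i}$ with $\alpha\in\{0,\dots,p-1\}^{n}$
and $y_{i,\alpha}\in T$, and then $|y_{i,\alpha}|\leq|y|^{1/p}$. Choose lifts
$w_{i,\alpha}\in T^{r}$ of the elements $\kappa\pi(x^{\alpha}e_{i})$, and put
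$\tilde{\kappa}(y)=\sum y_{i,\alpha}w_{i,\alpha}$. This is a continuous additive
map lifting $\kappa$. Choose also $u_{i}\in T^{r}$ with
$\kappa\pi(u_{i})=\pi(e_{i})$. Let $c\geq1$ bound the norms of all the
$w_{i,\alpha}$ and $u_{i}$, and fix $\varepsilon>0$ with
$c\varepsilon^{p-1}\leq1/2$.

First let $v_{0}\in T^{r}$ have norm $\leq\varepsilon$. Given
$v_{k}=\sum a_{i}e_{i}$, put $v_{k+1}=\sum a_{i}^{p}u_{i}$. Then
$|v_{k}|\leq2^{-k}\varepsilon$ and $\kappa\pi(v_{k+1})=\pi(v_{k})$. Summing, we
get
\[
\pi(v_{0})=(1-\kappa)\,\pi\Bigl(-\sum_{k\geq1}v_{k}\Bigr).
\]

Now let $v\in T^{r}$ be arbitrary, and put $\rho=\max(|v|,c^{p/(p-1)})$.
Truncate $v$ and the $w_{i,\alpha}$ to vectors of polynomials $v'$ and
$w'_{i,\alpha}$ with
\[
|v-v'|\leq\varepsilon,\qquad|w_{i,\alpha}-w'_{i,\alpha}|\leq\varepsilon\rho^{-1/p}.
\]
Put $\kappa'(y)=\sum y_{i,\alpha}w'_{i,\alpha}$. For large $D$, the space $V$ of
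vectors of polynomials of degree $\leq D$ contains $v'$ and is stable under
$\kappa'$. Since $\kappa'$ is a $p^{-1}$-linear endomorphism of a
finite-dimensional vector space over an algebraically closed field, $V$ is the
direct sum of a part on which $\kappa'$ is nilpotent and a part with a basis of
fixed vectors. Hence $1-\kappa'$ is surjective on $V$.

Choose $y\in V$ with $y-\kappa'(y)=v'$. Then $|y|\leq\max(|v|,c|y|^{1/p})$, so
$|y|\leq\rho$. It follows that
\[
v-\bigl(y-\tilde{\kappa}(y)\bigr)=(v-v')+(\tilde{\kappa}-\kappa')(y)
\]
has norm $\leq\varepsilon$. By the first case, $\pi(v)$ lies in the image of
$1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Let $\mathcal{P}$ be the \'etale sheaf of connective spectra given by graded
line bundles. The determinant is a map from connective $K$-theory to
$\mathcal{P}$. With coefficients modulo $\ell$, it maps the first of the exact
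sequences
\[
0\to K_{1}(B)/\ell\to K_{1}(B;\Z/\ell)\to K_{0}(B)[\ell]\to0,
\]
\[
0\to B^{\times}/\ell\to\pi_{1}(\mathcal{P}(B)/\ell)\to\Pic(B)[\ell]\to0
\]
to the second. The map on the left terms is surjective, so it suffices to show
that the map on the middle terms is injective.

Suppose first that $\ell\neq\mathrm{char}\,C$. By Corollary \ref{cd}, all
residue fields of $\Spec B$ have $\ell$-cohomological dimension $\leq2$. For a
Noetherian $\Z[1/\ell]$-algebra of finite dimension with this property, the
Quillen--Lichtenbaum theorem says that
\[
K_{1}(B;\Z/\ell)\to K_{1}^{\et}(B;\Z/\ell)
\]
is injective; see \cite{RO} or \cite[Theorem 1.2]{CM}.%
\footnote{No regularity is needed. The fiber of $K/\ell\to K^{\et}/\ell$ is a
Nisnevich sheaf. By Gabber's rigidity theorem its stalks are computed on residue
fields, where the norm residue theorem places them in negative degrees.}
The \'etale homotopy sheaves of $K/\ell$ are $\mu_{\ell}^{\otimes j}$ in degree
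$2j\geq0$, and those of $\mathcal{P}/\ell$ account for $j=0,1$. So the fiber of
$K^{\et}/\ell\to\mathcal{P}/\ell$ has homotopy sheaves $\mu_{\ell}^{\otimes j}$
in degrees $2j\geq4$. By the descent spectral sequence, $\pi_{1}$ of its global
sections is built from the groups
$H^{2j-1}_{\et}(\Spec B,\mu_{\ell}^{\otimes j})$ with $j\geq2$. These vanish by
Theorem \ref{artin}, which gives the required injectivity.

Now let $\ell=p=\mathrm{char}\,C$, so that $B$ is smooth of pure dimension two.
As $C$ is perfect, $B$ is finite over $B^{p}$ and the module $\Omega^{1}_{B}$ of
absolute differentials is projective of rank two. The Cartier operator
$\kappa:\Omega^{2}_{B}\to\Omega^{2}_{B}$ is surjective and satisfies
$\kappa(a^{p}\omega)=a\kappa(\omega)$.

By Geisser--Levine \cite{GL}, extended to regular $\mathbf{F}_p$-algebras by
Popescu's theorem, the Zariski sheaf associated with $K_{j}(-;\Z/p)$ is the
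sheaf $\nu(j)$ of closed $j$-forms fixed by the Cartier operator. In particular
$\nu(1)=\mathcal{O}^{\times}/p$, and $\nu(j)=0$ for $j>2$. By the Zariski
descent spectral sequence, the kernel of
\[
K_{1}(B;\Z/p)\to\pi_{1}(\mathcal{P}(B)/p)\to H^{0}_{\mathrm{Zar}}(\Spec B,\mathcal{O}^{\times}/p)
\]
is a subquotient of $H^{1}_{\mathrm{Zar}}(\Spec B,\nu(2))$. Let
$\mathcal{I}\subset\Omega^{2}$ be the image of $1-\kappa$ as a Zariski sheaf.
Since $\Spec B$ is affine, this $H^{1}$ is the cokernel of
$1-\kappa:\Omega^{2}_{B}\to H^{0}(\mathcal{I})\subset\Omega^{2}_{B}$. It
vanishes by Lemma \ref{cartier}.
\end{proof}

\subsection{The reduction step}

In this section $X=\Sp A$ is reduced of dimension $d\geq2$, except in the proof
of Theorem \ref{splitting}. We put $Z=X\smallsetminus X^{\circ}$. This is
Zariski-closed of dimension $<d$, and we write $I_{Z}$ for its radical ideal.

\begin{prop}\label{main}
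Let $J$ be a good ideal with $n[A/J]=0$ for some $n\geq1$. If $d=2$, assume that
$n$ is invertible in $C$ or that $Z$ is empty. Then $J$ is a quotient of
$L\oplus A^{d-1}$ for every invertible $A$-module $L$.
\end{prop}

\begin{proof}
We can assume that $J\neq A$. For $N\geq1$, say that $f_{1},\dots,f_{d}\in J$
form an \emph{$N$-system} for $J$ if $f_{1},\dots,f_{d-1}$ are linearly
independent in $\fm_{x}/\fm_{x}^{2}$ for each $x\in V(J)$, and
\[
(f_{1},\dots,f_{d})=(f_{1},\dots,f_{d-1})+J^{N}.
\]

\textbf{Step One.} \emph{The ideal $J$ has an $N$-system for $N=n\,(d-1)!$. If
$N\geq2$, we can take $f_{d}\in J^{2}$.}

Choose $g_{1},\dots,g_{d}\in J$ giving a basis of $J/J^{2}$, and put
$I_{k}=(g_{1},\dots,g_{d-1})+J^{k}$. At each point of $V(J)$, the ideal $I_{k}$
is generated by $g_{1},\dots,g_{d-1},g_{d}^{k}$ and has colength $k$. In
particular $[A/I_{n}]=n[A/J]=0$. By Theorem \ref{boratynski} applied to $I_{n}$,
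the ideal $I_{N}$ is a quotient of a stably free module of rank $d$. This module
is free by Proposition \ref{cancel}, so $I_{N}=(f_{1},\dots,f_{d})$.

If $N=1$ we are done. Otherwise the image of $I_{N}$ in $\fm_{x}/\fm_{x}^{2}$ is
a hyperplane for each $x\in V(J)$. After a general $C$-linear change of
generators, $f_{1},\dots,f_{d-1}$ span each of these hyperplanes. Subtracting a
combination of them from $f_{d}$, we get $f_{d}\in J^{2}$. The local ring of
$A/(f_{1},\dots,f_{d-1})$ at $x$ is a disc valuation ring, in which $I_{N}$ has
colength $N$. So we have an $N$-system.

\textbf{Step Two.} \emph{Let $J$ be any good ideal with an $N$-system $(f_{i})$.
Suppose either that \emph{(a)} $N$ is invertible in $C$, or that \emph{(b)}
$f_{1},\dots,f_{d-2}$ have no common zero on $Z$. Then $J$ is a quotient of
$L\oplus A^{d-1}$ for every invertible $L$.}

When $d=2$, condition (b) means that $Z$ is empty. Put $\fa=(f_{d-1},f_{d})J$ in
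case (a), and $\fa=(f_{d-1},f_{d})JI_{Z}$ in case (b). Adding elements of $\fa$
to $f_{1},\dots,f_{d-2}$ preserves all the hypotheses. We do this so that the
conclusion of Lemma \ref{bertini} holds for $(f_{1},\dots,f_{d-2})$, on
$X^{\circ}$ and on a set of strata covering $Z$.

Put $B=A/(f_{1},\dots,f_{d-2})$. Then $\Sp B$ meets $V(\fa)$ only in $V(J)$,
where it is smooth of dimension two. Hence $\dim B=2$, and in case (b) the
algebra $B$ is smooth of pure dimension two.

We now use Serre's construction. Put $L_{B}=L\otimes_{A}B$. The module
$\mathrm{Ext}^{1}_{B}(JB,L_{B})\cong\mathrm{Ext}^{2}_{B}(B/JB,L_{B})$ is free of
rank one over $B/JB$, and a generator gives an extension
\[
0\to L_{B}\to Q\to JB\to0
\]
with $Q$ projective of rank two. Comparing with the Koszul complex of $Q\to B$
shows that $\det Q\simeq L_{B}$. Therefore
\[
[B/JB]=[L_{B}]+[B]-[Q]
\]
has trivial determinant. On the other hand,
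$N[B/JB]=[B/(f_{d-1},f_{d})]=0$. Applying Theorem \ref{surface} to the prime
factors of $N$ in turn, we find that $[B/JB]=0$.

By Proposition \ref{cancel}, $Q\simeq L_{B}\oplus B$. Lift the resulting
surjection $L_{B}\oplus B\to JB$ to a map $L\oplus A\to J$. Together with
$f_{1},\dots,f_{d-2}$, it gives a surjection $L\oplus A^{d-1}\to J$.

\textbf{Step Three.} \emph{Suppose that $J$ has an $N$-system with $N\geq2$ and
$f_{d}\in J^{2}$. Then there is a good ideal $J_{1}$, comaximal with $J$ and
generated by $d$ elements, such that $J\cap J_{1}$ has an $N$-system $(f'_{i})$
with $f'_{1}\equiv1\bmod I_{Z}$.}

Apply Lemma \ref{bertini} to $(f_{1},\dots,f_{d-1})$ with $\fa=f_{d}J$; this
preserves the hypotheses. As strata we use $X^{\circ}$, the locus where the
reduced space $Z$ is smooth of dimension $d-1$, and strata of dimension $<d-1$
covering the rest of $Z$. The subspace $D$ defined by $f_{1},\dots,f_{d-1}$
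meets $V(\fa)$ only in $V(J)$, where it is a smooth curve. So we can assume that
$D\cap X^{\circ}$ is a smooth curve, and that the scheme-theoretic intersection
$D\cap Z$ is finite and \emph{reduced}.

The function $f_{d}$ has no zero on $D\cap Z$. Since $C$ is algebraically
closed, there is some $b\in A$ with $b^{N}f_{d}=1$ on $D\cap Z$ and $b=1$ on
$V(J)$. Apply Lemma \ref{bertini} once more, with $\fa$ the ideal of the finite
set $(D\cap Z)\cup V(J)$. We can then assume that $b$ has only simple zeros on
$D\cap X^{\circ}$. Thus $J_{1}=(f_{1},\dots,f_{d-1},b)$ is good and comaximal
with $J$. Put $J'=J\cap J_{1}$. Checking at each point, we see that
\[
f_{1},\dots,f_{d-1},\,b^{N}f_{d}
\]
is an $N$-system for $J'$, whose last member lies in $J'^{2}$.

Because $D\cap Z$ is reduced, we can write
$b^{N}f_{d}-1\equiv\sum_{i<d}c_{i}f_{i}\bmod I_{Z}$. As $I_{Z}$ and $J'$ are
comaximal, we can take all $c_{i}\in J'$, and we can find $u\in I_{Z}$ with
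$u\equiv1\bmod J'$. The element $h=b^{N}f_{d}-\sum c_{i}f_{i}$ lies in $J'^{2}$
and is congruent to $1$ modulo $I_{Z}$. Now put
\[
(f'_{1},\dots,f'_{d})=(h+uf_{1},\,f_{2},\dots,f_{d-1},\,f_{1}).
\]
These elements generate the same ideal as before, and
$f'_{i}\equiv f_{i}\bmod J'^{2}$ for $i<d$. Comparing colengths as in Step One,
they form the required $N$-system.

\textbf{Step Four.} \emph{Conclusion of the proof.}

Take the $N$-system from Step One. If $N$ is invertible in $C$ or $Z$ is empty,
Step Two applies directly. This covers $d=2$, since then $N=n$.

Otherwise $d\geq3$ and $N\geq2$. The system constructed in Step Three then
satisfies condition (b), so $J\cap J_{1}$ is a quotient of $A^{d}$. The same is
true of $J_{1}$, and hence of $J$ by Proposition \ref{subtract}. Finally, any
$d$ generators of $J$ form a $1$-system, and Step Two (a) gives the result for
every $L$.
\end{proof}

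\begin{proof}[Proof of Theorem \ref{splitting}]
The Koszul complex of a nowhere vanishing section is exact, so the condition is
necessary. Conversely, suppose that $e(P)=0$. If $d=1$, taking determinants
shows that $P$ is trivial, so let $d\geq2$. Unimodular elements lift modulo
nilpotents, so we can assume that $A$ is reduced.

By Lemma \ref{bertini}, some section of $P$ defines a surjection
$P^{\vee}\to J$ onto a good ideal. Its Koszul complex gives $[A/J]=e(P)=0$. By
Proposition \ref{main} with $n=1$, the ideal $J$ is also a quotient of
$\det P^{\vee}\oplus A^{d-1}$. Applying Proposition \ref{subtract} to the pair
of good ideals $(A,J)$, we get a surjection $P^{\vee}\to A$. This is a nowhere
vanishing section of $P$.
\end{proof}

To finish the proof of Theorem \ref{roitman}, we parametrize zero-cycles by
Jacobians.

\begin{lem}\label{jacobian}
For each $x\in X^{\circ}$ there are a smooth projective connected curve $Y$ over
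$C$ and a homomorphism $\Pic^{0}(Y)\to F^{d}(X)$ whose image contains
$[A/\fm_{x}]$, and whose kernel is open for the topology induced by that of $C$.
\end{lem}

\begin{proof}
Choose $f_{1},\dots,f_{d-1}\in\fm_{x}$, linearly independent modulo
$\fm_{x}^{2}$, with $f_{1}\equiv1\bmod I_{Z}$. By Lemma \ref{bertini} with
$\fa=\fm_{x}^{2}I_{Z}$, we can assume that they cut out a smooth curve contained
in $X^{\circ}$. Let $D$ be its connected component through $x$. Pushforward on
$K_{0}$ defines a homomorphism $\Pic(D)\to F^{d}(X)$ which sends
$\mathcal{O}(y)$ to $[A/\fm_{y}]$.

By a theorem of van der Put \cite{vdP}, every smooth connected affinoid curve
over $C$ is an affinoid open subset of a smooth projective connected curve. Let
$Y\supset D$ be such a curve, and compose with the restriction map
$\Pic^{0}(Y)\to\Pic(D)$. For $y\in Y\smallsetminus D$, the divisor $x-y$ maps to
$[A/\fm_{x}]$.

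Let $g$ be the genus of $Y$. The set $W=Y(C)\smallsetminus D$ is open in the
metric topology, and it is Zariski-dense. So some point $(w_{i})\in W^{g}$ lies
in the \'etale locus of the Abel--Jacobi map on $Y^{g}$. By the inverse function
theorem, the classes $\sum(y_{i}-w_{i})$ with $y_{i}\in W$ contain a
neighborhood of the origin in $\Pic^{0}(Y)$. All of them are trivial on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roitman}]
Part i.\ follows from the Koszul complex and Proposition \ref{main} with $n=1$.
Divisibility follows from Lemma \ref{jacobian}, since $\Pic^{0}(Y)$ is
divisible.

Now let $z\in F^{d}(X)$ be killed by a prime $\ell$, where
$\ell\neq\mathrm{char}\,C$ if $X$ is a singular surface. If $X$ is smooth we can
discard its components of dimension $<d$, so that $Z$ is empty. By Corollary
\ref{moving} we have $z=[A/J]$ with $J$ good. By Proposition \ref{main} the
ideal $J$ has $d$ generators, so $z=0$.
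\end{proof}

\subsection{The $p$-adic case}\label{secpadic}

Theorem \ref{padic} is a special case of the following result.

\begin{thm}\label{padicfull}
Suppose that the residue field of $C$ is algebraic over $\mathbf{F}_p$ and that
$|C^{\times}|\simeq\mathbf{Q}$. Let $X$ be an affinoid of dimension $d\geq2$
over $C$. If $d=2$ and $\mathrm{char}\,C=p$, assume that $X_{\mathrm{red}}$ is
smooth. Then $F^{d}(X_{\mathrm{red}})=0$, and every vector bundle of rank $d$ on
$X$ has a nowhere vanishing section.
\end{thm}

\begin{proof}
We can assume that $X$ is reduced. We saw in the proof of Theorem
\ref{splitting} that Euler classes lie in $F^{d}(X)$, and this group is
torsion-free by Theorem \ref{roitman}. So it is enough to show that it is also
torsion. By Lemma \ref{jacobian}, this will follow if the quotient of
$G=\Pic^{0}(Y)$ by any open subgroup is torsion, for every smooth projective
connected curve $Y$.

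We use the uniformization of Jacobians \cite{BL}. It provides a subgroup
$G_{0}\subset G$, consisting of the integral points of a smooth formal group
scheme with semi-abelian special fiber, such that $G/G_{0}$ is the quotient of
$|C^{\times}|^{r}$ by a lattice of rank $r$. Since $|C^{\times}|\simeq\mathbf{Q}$,
the group $G/G_{0}$ is torsion. The points of the special fiber also form a
torsion group, because the residue field is $\overline{\mathbf{F}}_p$.

Thus every element of $G$ has a positive multiple $z$ in the kernel of
reduction, which is a formal group on an open unit polydisk. There we have
$|[p]z|\leq\max(|p|,|z|)\,|z|$, so $[p^{k}]z$ tends to $0$ and eventually lies
in any given open subgroup.
\end{proof}

\begin{cor}
Let $X$ be an affinoid of dimension $d\geq2$ over $\mathbf{C}_p$. Every vector
bundle of rank $r\geq1$ on $X$ is generated by $r+d-1$ sections. If $X$ is
reduced, the ideal of any finite subset of $X^{\circ}$ is generated by $d$
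functions.
\end{cor}

\begin{proof}
The second statement follows from Theorems \ref{roitman} and \ref{padicfull}.
For the first, write $X=\Sp A$ and let $P$ have rank $r$. By the Forster--Swan
theorem there is a surjection $A^{r+d}\to P$. Its kernel has rank $d$, so by
Theorem \ref{padic} it contains a unimodular element $v$. Then $P$ is a quotient
of $A^{r+d}/Av$, which is free by Proposition \ref{cancel}.
\end{proof}

We close by checking that the Euler class can be nonzero for other fields. By
Mumford's theorem \cite{Mum} and Serre's construction, there is a smooth complex
affine surface $\Spec R$ carrying a projective module $P$ of rank two with
$e(P)\neq0$. Let $C$ be the completed algebraic closure of $\mathbf{C}((t))$,
and let $A=R\,\widehat{\otimes}_{\mathbf{C}}\,C$. This is a two-dimensional
affinoid algebra, in which the union of the rings $R((t^{1/k}))$ is dense. If
$P\otimes_{R}A$ had a unimodular element, then by approximating this element and
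a linear form taking the value $1$ on it, we would find one over some
$R((t^{1/k}))$.

However, the map $K_{0}(R)\cong K_{0}(R[[s]])\to K_{0}(R((s)))$ is injective.
Indeed, by the localization sequence its kernel is generated by the classes of
the modules $Q[[s]]/sQ[[s]]$ with $Q$ projective over $R$, and these classes are
zero. So $P\otimes_{R}A$ has no nowhere vanishing section, and by Theorem
\ref{splitting} its Euler class is nonzero.

\end{document}
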